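\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}

\title{Lorentzian proper position and an intersection formula for tropical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang characterized elementary quotients of valuated matroids by Lorentzian proper position, and proved that proper position persists under nonnegative combinations of such quotients. His argument rests on the theorem that two tropical lines in a tropical plane meet. We give short, self-contained proofs of all three results. The main step is a formula for an intersection point, verified by one application of a three-term Pl\"ucker relation. The formula works in every rank: inside any tropical linear space, every tropical line meets every codimension-1 tropical linear subspace. This answers a question of Wang.
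\end{abstract}

\section{Introduction}

\subsection{Lorentzian proper position}

Let $h$ and $f$ be nonzero Lorentzian polynomials of degrees $d-1$ and $d$. Following Wang \cite{Wang}, write $h\ll_L f$, and say that $h$ is in \emph{Lorentzian proper position} with respect to $f$, if $f+w_0h$ is Lorentzian for a new variable $w_0$. Valuated matroids are a source of such pairs. For $\mu\colon\binom{[n]}{d}\to\Rbar=\R\cup\{\infty\}$ and $0<q\le1$, put
\[
 f_q^\mu=\sum_{|B|=d}q^{\mu(B)}w^B,\qquad\text{where } w^B=\prod_{i\in B}w_i \text{ and } q^\infty=0 .
\]
We write $\mu\onto\theta$ when $\theta$ is a quotient of $\mu$, and call the quotient \emph{elementary} when the ranks differ by one. Our purpose is to simplify the proofs of the following two theorems of \cite{Wang}.

\begin{maintheorem}\label{A}
For valuated matroids $\mu,\theta$ on $[n]$ of ranks $d,d-1$, we have $\mu\onto\theta$ exactly when $f_q^\theta\ll_L f_q^\mu$ for every $0<q\le1$.
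\end{maintheorem}

\begin{maintheorem}\label{B}
Let $\theta_1,\dots,\theta_k$ be elementary quotients of a valuated matroid $\mu$, and let $0<q\le 1$. Every nonzero combination $h=\sum_s\lambda_sf_q^{\theta_s}$ with $\lambda_s\ge0$ is Lorentzian and satisfies $h\ll_L f_q^\mu$.
\end{maintheorem}

Both statements also hold for M-convex functions (Corollary~\ref{cor:Mconvex}).

\subsection{Tropical linear incidence geometry}

A valuated matroid $\mu$ of rank $d$ defines a tropical linear space $\Trop\mu$ of dimension $d-1$ in tropical projective space, where infinite coordinates are allowed. The difficulty in Theorem~\ref{B} lies in the third main theorem of \cite{Wang}, that two tropical lines in a tropical plane have a common point. We prove more.

\begin{maintheorem}\label{C}
Let $\mu$ be a valuated matroid of rank $d\ge2$. Every tropical line in $\Trop\mu$ meets every codimension-1 tropical linear subspace of $\Trop\mu$.
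\end{maintheorem}

Wang's theorem is the case $d=3$, and the general case is asked in \cite[Section 1.3]{Wang}.

The proof imitates linear algebra. A line with Pl\"ucker coordinates $c_{ij}$ meets the kernel of a linear form $\ell$ at the point $x_i=\sum_j c_{ij}\ell_j$. Each basis of $\mu$ provides a tropical linear form that vanishes on the given subspace, and hence a candidate point on the line. Not every candidate lies in the subspace. We show that a basis minimizing a tropical quadratic form gives one that does.

\subsection{History}

In \cite{Wang}, the case $d=3$ of Theorem~\ref{C} is proved by induction on $n$. One projects away a coordinate, sweeps a hyperplane through the plane, and follows its stable and set-theoretic intersections with the two lines. The balancing condition is used throughout, and coloops and boundary points require separate arguments. Theorem~\ref{B} is then deduced from this result, the tropical convexity of the space of elementary quotients \cite{Frenk,FM}, the convexity of stable proper position \cite{BB}, and the theory of common interlacers \cite{CS}. Theorem~\ref{A} is deduced from \cite[Theorem 3.14]{BH} and \cite{BLS}. We are not aware of other proofs.

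None of these results is assumed here. Apart from definitions, our proofs of Theorems~\ref{A}--\ref{C} use only linear algebra and textbook facts about ordinary matroids. The main new ingredient is the extremal choice in Section~\ref{sec:incidence}. We also add a coloop so that the signature condition in Theorem~\ref{B} becomes a single case, and we verify the support condition by augmenting independent sets.

Several ingredients are known, and we include short proofs so that the whole argument is visible. Lemma~\ref{lem:span} can be found in \cite{MT} and \cite[Theorem B]{BEZ}. Lemma~\ref{lem:local} is the local exchange theorem \cite[Theorem 5.2.25]{Murota}, and Lemma~\ref{lem:ext} is \cite[Theorem 5.1.2]{BEZ}. Lemma~\ref{lem:lift} is the lifting property of tropical modifications; compare \cite{Shaw,Frenk}. Section~\ref{sec:proper} follows the ultrametric method of Br\"and\'en and Huh \cite{BH}; see also \cite{ACDEHW}. The plan of deducing Theorem~\ref{B} from intersections of lines is Wang's, and our argument with intervals is the quadratic case of the method of \cite{CS}.

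The remaining main theorems of \cite{Wang} concern interpolation and flags. They are not needed for the three above, and we do not treat them. For recent progress on flags, see \cite{Eur}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up valuated matroids and their extensions. Theorem~\ref{A} is proved in Section~\ref{sec:proper}, Theorem~\ref{C} in Section~\ref{sec:incidence}, and Theorem~\ref{B} in Section~\ref{sec:cone}.

\subsection{Notations}

The ground set $E$ is finite, and $0\notin E$ is an extra element. We abbreviate $S\cup\{i\}$, $S\setminus\{i\}$ and $S\cup\{i,j\}$ to $S+i$, $S-i$ and $Sij$. For a nonnegative function $a$ on $d$-sets, we set $a(I+i)=0$ if $i\in I$ and $a(J-i)=0$ if $i\notin J$. In particular, $c(ii)=0$ for a function $c$ on pairs. An empty maximum is $0$. Matroids may have loops and parallel elements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroid quotients}\label{subsec:matroid}

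We use the following facts from \cite[Section 7.3]{Oxley}. A matroid $N$ is a quotient of $M$ if and only if every cocircuit of $N$ is a union of cocircuits of $M$. In that case $\rk_M-\rk_N$ is nondecreasing under inclusion. If the quotient is elementary, this difference takes only the values $0$ and $1$. Moreover, the bases of $M$ and the sets $A+0$, for $A$ a basis of $N$, then form the bases of a matroid on $E+0$.

\subsection{Tropical linear spaces}

We work multiplicatively. A list of nonnegative numbers \emph{vanishes} if each term is at most the maximum of the others. Equivalently, its maximum is zero or is attained twice. Write $x\perp y$ if $(x_iy_i)_i$ vanishes. A \emph{combination} of vectors is a coordinatewise maximum of nonnegative multiples of them. For fixed $y$, the condition $x\perp y$ is preserved by combinations.

For $a\colon\binom Ed\to\R_{\ge0}$, put
\[
 V(a)=\big\{x\in\R_{\ge0}^E \;\big|\; x\perp a(J-\cdot)\text{ for every $(d+1)$-set } J\big\}.
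\]
The vectors $a(I+\cdot)$ with $|I|=d-1$ are the \emph{cocircuit vectors} of $a$. A nonzero $a$ is a \emph{valuated matroid} of rank $d$ if its cocircuit vectors lie in $V(a)$; these conditions are the Pl\"ucker relations. Its support is then the set of bases of the \emph{underlying matroid}, whose cocircuits are the supports of the nonzero cocircuit vectors. A valuated matroid $b$ is a \emph{quotient} of $a$, written $a\onto b$, if the cocircuit vectors of $b$ lie in $V(a)$; these conditions are the incidence relations.

For fixed $0<q<1$, the substitution $a=q^\mu$ identifies these notions with the additive ones in \cite{Wang}, and $\Trop\mu$ with $V(a)\setminus\{0\}$ modulo scaling. For $q=1$, the relations for $\mu$ still imply those for $q^\mu$.

The \emph{contraction} $a/S$ is the function $X\mapsto a(S\cup X)$ on subsets of $E\setminus S$. The Pl\"ucker and incidence relations for contractions are among the original ones, so nonzero contractions preserve valuated matroids and quotients.

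\begin{lemma}\label{lem:span}
For any nonzero $a\colon\binom Ed\to\R_{\ge0}$, every $x\in V(a)$ is a combination of cocircuit vectors of $a$.
\end{lemma}

\begin{proof}
Some $d$-set $B$ maximizes $a(B)/\prod_{i\in B}(x_i+\epsilon)$ along a sequence $\epsilon\downarrow0$. Then $a(B)>0$. Comparing $B$ with $B-k+j$ and passing to the limit gives $x_ka(B-k+j)\le x_ja(B)$ for $k\in B$ and $j\notin B$. Since $x\perp a(B+j-\cdot)$, we get
\[
 x_j\,a(B)=\max_{k\in B}x_k\,a(B-k+j)
\]
for $j\notin B$. For $j\in B$ this equation is trivial.
\end{proof}

Consequently, $a\onto b$ if and only if $V(b)\subset V(a)$. Taking supports in Lemma~\ref{lem:span} also shows that the underlying matroids then form a quotient.

Among the Pl\"ucker relations are the \emph{three-term relations}, which state that
\[
 \big(a(Sij)a(Skl),\ a(Sik)a(Sjl),\ a(Sil)a(Sjk)\big)
\]
vanishes for $|S|=d-2$ and distinct $i,j,k,l\notin S$. For a valuated matroid $c$ of rank $2$ they give
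\begin{equation}\label{eq:four}
 c(ij)c(kl)\le\max\{c(ik)c(jl),\ c(il)c(jk)\}.
\end{equation}
This inequality also holds, trivially, when indices coincide.

\begin{lemma}\label{lem:local}
If $a$ satisfies the three-term relations and its support is the set of bases of a matroid, then $a$ is a valuated matroid.
\end{lemma}

\begin{proof}
We prove $a(I+\cdot)\perp a(J-\cdot)$ by induction on $|I\setminus J|$. Only the terms indexed by $F=J\setminus I$ can be nonzero, and we may assume that one of them is. If $I\subset J$, there are two such terms and they are equal.

Otherwise choose $k\in I\setminus J$, put $S=I-k$, and let $c(ij)=a(Sij)$ for $i,j\in F$. For some $i\in F$, both $I+i$ and $J-i$ are bases. Exchanging $k$ out of the first shows that $c\ne0$. The three-term relations say that $a(I+\cdot)|_F\in V(c)$. By Lemma~\ref{lem:span}, this vector is a combination of the vectors $a(S+j+\cdot)|_F$ with $j\in F$. Each of these is orthogonal to $a(J-\cdot)|_F$ by induction.
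\end{proof}

Given valuated matroids $a,b$ on $E$ of ranks $d,d-1$, define $\hat a$ on the $d$-subsets of $E+0$ by
\[
 \hat a(B)=a(B),\qquad \hat a(A+0)=b(A)\qquad(A,B\subset E).
\]

\begin{lemma}\label{lem:ext}
We have $a\onto b$ if and only if $\hat a$ is a valuated matroid.
\end{lemma}

\begin{proof}
The Pl\"ucker relations of $\hat a$ with $0\in I\setminus J$ are the incidence relations, which proves the ``if'' direction. Conversely, suppose $a\onto b$. The support of $\hat a$ is a matroid by Section~\ref{subsec:matroid}. A three-term relation of $\hat a$ is a relation of $a$ if it does not involve $0$, a relation of $b$ if $0\in S$, and an incidence relation if $0\in\{i,j,k,l\}$. Apply Lemma~\ref{lem:local}.
\end{proof}

\subsection{Lorentzian polynomials}

A homogeneous polynomial of degree $d$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form with at most one positive eigenvalue \cite[Theorem 2.25]{BH}. For a nonzero multi-affine polynomial, the support condition means that the support is the set of bases of a matroid. Put $f_a=\sum_Ba(B)w^B$ and $\partial^S=\prod_{i\in S}\partial_i$. Then
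\[
 \partial^Sf_a=f_{a/S}\qquad\text{and}\qquad f_{\hat a}=f_a+w_0f_b.
\]

\section{Lorentzian characterization of elementary quotients}\label{sec:proper}

Each point of a tropical line determines a real hyperplane on which the quadratic form of the line is nonpositive.

\begin{lemma}\label{lem:neg}
Let $c$ be a valuated matroid of rank $2$ and $0\ne x\in V(c)$. Then $f_c(w)\le0$ for every real vector $w$ with $\sum_ix_iw_i=0$.
\end{lemma}

\begin{proof}
Fix $k$ with $x_k>0$. If $x_j=0$, the relations defining $V(c)$ give $x_kc(ij)=x_ic(jk)$ for all $i$. Hence $\sum_ic(ij)w_i=0$, and $c(ij)=0$ whenever $x_i=0$ as well. We may therefore discard all such $j$ without changing $f_c(w)$, and assume that $x$ is positive.

Put $u_i=x_iw_i$ and $\delta_{ij}=c(ij)/(x_ix_j)$. Then $\sum_i u_i=0$, $\delta_{ii}=0$, and $x\in V(c)$ says that $\delta_{jk}\le\max\{\delta_{ij},\delta_{ik}\}$ for all $i,j,k$. For each $s>0$, the condition $\delta_{ij}\le s$ is thus an equivalence relation. Writing $\Pi_s$ for its set of classes, we find
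\[
 2f_c(w)=\int_0^\infty\sum_{\delta_{ij}>s}u_iu_j\,ds
 =-\int_0^\infty\sum_{P\in\Pi_s}\Big(\sum_{i\in P}u_i\Big)^2ds\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Lemma~\ref{lem:neg} to a nonzero rank-$2$ contraction of a valuated matroid and one of its nonzero cocircuit vectors. The resulting quadratic form is nonpositive on a hyperplane, so it has at most one positive eigenvalue. Hence the polynomial of any valuated matroid is Lorentzian. If $\mu\onto\theta$, then Lemma~\ref{lem:ext} lets us apply this to $a=q^\mu$, $b=q^\theta$ and $\hat a$. This gives $f_q^\theta\ll_Lf_q^\mu$.

Conversely, suppose $f_q^\theta\ll_Lf_q^\mu$ for all $q$, and form $\hat a$ from $q^\mu$ and $q^\theta$. Its support is a matroid. Consider a three-term relation of $\hat a$, with terms $X=q^\alpha$, $Y=q^\beta$, $Z=q^\gamma$. The principal submatrix of the Hessian of $\partial^Sf_{\hat a}$ on $\{i,j,k,l\}$ has trace zero and at most one positive eigenvalue. Its determinant is therefore nonpositive:
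\[
 X^2+Y^2+Z^2-2XY-2XZ-2YZ\le0 .
\]
If $\alpha<\min\{\beta,\gamma\}$, dividing by $X^2$ and letting $q\to0$ gives $1\le0$. By symmetry, none of the three exponents is smaller than both others. So the three-term relations hold, and Lemmas~\ref{lem:local} and~\ref{lem:ext} give $\mu\onto\theta$.
\end{proof}

\section{Intersecting a line with a codimension-1 subspace}\label{sec:incidence}

Classically, a hyperplane of a vector space is the kernel of a linear function. The number $t$ in the next lemma plays the role of the value of that function at $x$.

\begin{lemma}\label{lem:lift}
Let $a\onto b$ be an elementary quotient, where $a$ has rank $d$, and let $x\in V(a)$. There is $t\ge0$ such that, for every $d$-set $J\subset E$, the list
\begin{equation}\label{eq:lift}
 t\,a(J),\qquad x_i\,b(J-i)\quad(i\in J)
\end{equation}
vanishes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, $x$ is a combination of vectors $a(A+\cdot)$. The same combination of the cocircuit vectors $(a(A+\cdot),b(A))$ of $\hat a$ is a vector $(x,t)$, which lies in $V(\hat a)$ by Lemma~\ref{lem:ext}. The list \eqref{eq:lift} is its relation for $J+0$.
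\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $a$ have rank $d$, and let $b$ and $c$ be quotients of $a$ of ranks $d-1$ and $2$. We must find a nonzero vector in $V(b)\cap V(c)$. For each basis $B$ of $a$, put
\[
 \ell^B_i=\frac{b(B-i)}{a(B)},\qquad \gamma(B)=\max_{i,j}\ \ell_i^B\,\ell_j^B\,c(ij).
\]
Choose a basis $B$ \emph{minimizing} $\gamma$, write $\ell=\ell^B$, and set
\begin{equation}\label{eq:point}
 x_i=\max_j\ \ell_j\,c(ij).
\end{equation}
This is a combination of cocircuit vectors of $c$. If it is zero, then $\ell$ is supported on loops of $c$, and we take $x$ to be any nonzero cocircuit vector of $c$ instead. In either case $0\neq x\in V(c)\subset V(a)$, and
\[
 \ell_jc(ij)\le x_i\ \text{ for all } i,j,\qquad \max_i\ell_ix_i=\gamma(B).
\]
We claim that $x\in V(b)$.

Take $t$ as in Lemma~\ref{lem:lift}. The vanishing of \eqref{eq:lift} for $J=B$ gives $t\le\gamma(B)$. Suppose $x\notin V(b)$. Then for some $d$-set $J$, the list $(x_ib(J-i))_{i\in J}$ has a positive maximum that is attained only once. Since \eqref{eq:lift} vanishes, this maximum equals $t\,a(J)$. So $t>0$, the set $J$ is a basis of $a$, and $m=\ell^J$ satisfies
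\[
 m_ix_i\le t\ \text{ for all $i$, with equality for only one $i$.}
\]
By minimality, $\gamma(J)\ge\gamma(B)\ge t>0$. Write $\gamma(J)=m_im_jc(ij)$ and $\gamma(B)=\ell_k\ell_lc(kl)$. Here $i\ne j$, because $c(ij)>0$. Now \eqref{eq:four} yields
\begin{align*}
 t^2\le\gamma(J)\gamma(B)
 &\le m_im_j\,\ell_k\ell_l\max\{c(ik)c(jl),\ c(il)c(jk)\}\\
 &\le(m_ix_i)(m_jx_j)<t^2,
\end{align*}
a contradiction.
\end{proof}

\begin{ex}
The choice of basis matters. Let $a,b,c$ be the indicator functions of three matroids on $[4]$: the uniform matroid $U_{3,4}$, the rank-$2$ matroid with parallel classes $12,3,4$, and the rank-$2$ matroid with loop $1$ and parallel classes $2,3,4$. For $B=134$ we have $\gamma(B)=1$, and \eqref{eq:point} gives $(0,1,1,1)\notin V(b)$. For $B=123$ we have $\gamma(B)=0$, and \eqref{eq:point} gives the common point $(0,0,1,1)$.
\end{ex}

\section{From intersections of lines to Lorentzian polynomials}\label{sec:cone}

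\subsection{Sums of elementary quotients}

\begin{prop}\label{prop:sum}
If $b_1,\dots,b_k$ are elementary quotients of a valuated matroid $a$, then $g=f_{b_1}+\dots+f_{b_k}$ is Lorentzian.
\end{prop}

\begin{proof}
Let $M$ and $N_s$ be the underlying matroids of $a$ and $b_s$, and let $d$ be the rank of $a$.

\emph{Support condition.} It suffices to check the augmentation axiom for the sets that are independent in at least one $N_s$. Let $I$ be independent in $N_s$ and $J$ in $N_t$, with $|I|<|J|$, and put $X=I\cup J$. If $\rk_{N_s}(X)>|I|$, we can augment $I$ from $J$ in $N_s$. Otherwise
\[
 \rk_M(X)\le|I|+1\le|J|\le\rk_{N_t}(X).
\]
So $\rk_M-\rk_{N_t}$ is zero on $X$, and hence on $I$. As $I$ is independent in $M$, it is independent in $N_t$, and we can augment it from $J$ there.

\emph{Signature condition.} Let $|S|=d-3$ and suppose $Q=\partial^Sg\neq0$. Then $Q=\sum_sf_{c_s}$, where the $c_s$ are the nonzero functions among the $b_s/S$. The set $S$ is independent in some $N_s$, hence in $M$. So the $c_s$ are rank-$2$ quotients of the rank-$3$ valuated matroid $a/S$.

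Fix a real vector $v$. Since $f_{c_s}(\one)>0$, each set
\[
 T_s=\{\tau\in\R\mid f_{c_s}(v+\tau\one)\le0\}
\]
is a compact interval or is empty. For any $s,t$, possibly equal, Theorem~\ref{C} gives a nonzero $x\in V(c_s)\cap V(c_t)$. By Lemma~\ref{lem:neg}, the number $-\sum_ix_iv_i/\sum_ix_i$ lies in $T_s\cap T_t$. Finitely many intervals that meet pairwise have a common point. Thus, for every $v$, there is $\tau$ with $Q(v+\tau\one)\le0$.

If $Q$ had two positive eigenvalues, there would be a vector $v$ with $Q(v)>0$ that is $Q$-orthogonal to $\one$. Then $Q(v+\tau\one)=Q(v)+\tau^2Q(\one)>0$ for all $\tau$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that all $\lambda_s>0$. Put $a=q^\mu$ and $b_s=k\lambda_sq^{\theta_s}$. Each $b_s$ is an elementary quotient of $a$, so $h=\frac1k\sum_sf_{b_s}$ is Lorentzian by Proposition~\ref{prop:sum}.

Let $\hat a_s$ be the valuated matroid obtained from $a$ and $b_s$ in Lemma~\ref{lem:ext}. Let $a^+$ be $a$ with $0$ added as a coloop: $a^+(B+0)=a(B)$, and $a^+$ is zero on sets avoiding $0$. It is a valuated matroid of rank one more than $a$, with $V(a^+)=V(a)\times\R_{\ge0}$. Every cocircuit vector of $\hat a_s$ restricts on $E$ to a cocircuit vector of $a$ or $b_s$, or to zero, and so lies in $V(a^+)$. Therefore the $\hat a_s$ are elementary quotients of $a^+$. By Proposition~\ref{prop:sum},
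\[
 f_q^\mu+w_0h=\frac1k\sum_sf_{\hat a_s}
\]
is Lorentzian.
\end{proof}

\subsection{M-convex functions}

Wang also gives both theorems for M-convex functions. For completeness we derive these versions by polarization, the route he indicates for Theorem~\ref{B}. We use that Lorentzian polynomials of a given degree form a closed set and are preserved by nonnegative linear substitutions \cite[Theorems 2.10 and 2.25]{BH}.

Consider functions to $\Rbar$, not identically $\infty$, defined on the vectors in $\N^n$ with a fixed coordinate sum, called the rank. A pair $(\vp,\psi)$ has the \emph{exchange property} if, whenever $\psi(\alpha)+\vp(\beta)<\infty$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ and
\[
 \psi(\alpha)+\vp(\beta)\ge\psi(\alpha-e_i+e_j)+\vp(\beta+e_i-e_j).
\]
A function $\vp$ is \emph{M-convex} if $(\vp,\vp)$ has this property. For M-convex $\vp$ and $\psi$, we write $\vp\onto\psi$ if $(\vp,\psi)$ has it. For set functions, these conditions restate the Pl\"ucker and incidence relations. Put $f_q^\vp=\sum_\alpha q^{\vp(\alpha)}w^\alpha/\alpha!$.

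\begin{cor}\label{cor:Mconvex}
Theorems~\ref{A} and~\ref{B} hold with M-convex functions in place of valuated matroids.
\end{cor}

\begin{proof}
Let $\vp$ have rank $d$ and take $N\ge d$. For $X\subset[n]\times[N]$, let $\pi(X)\in\N^n$ count the elements of $X$ in each fiber over $[n]$. Put $\tilde\vp=\vp\circ\pi$, and likewise for $\psi$.

The exchange properties of $(\vp,\psi)$ and $(\tilde\vp,\tilde\psi)$ are equivalent. Indeed, assume the first, and let $e\in A\setminus B$ lie over $i$. If $B\setminus A$ meets the same fiber, exchange within that fiber. Otherwise $\pi(A)_i>\pi(B)_i$, and the exchange for $(\vp,\psi)$ lifts. For the converse, represent $\alpha$ and $\beta$ by sets that are nested in each fiber.

Substituting $w_i/N$ for every variable over $i$ in $f_q^{\tilde\vp}$ and letting $N\to\infty$ gives $f_q^\vp$. This transfers Theorem~\ref{B}, and with it the forward direction of Theorem~\ref{A}.

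For the other direction, suppose $g=f_q^\vp+w_0f_q^\psi$ is Lorentzian, and put $\tilde g=f_q^{\tilde\vp}+w_0f_q^{\tilde\psi}$. Regard $\{0\}$ as one more fiber. The lifting argument above shows that the support of $\tilde g$ is a matroid. For $|S|=d-2$, the Hessian of $\partial^S\tilde g$ in the variables outside $S$ arises from that of $\partial^{\pi(S)}g$ by repeating or deleting indices and then replacing the nonnegative diagonal by zero. These operations do not increase the number of positive eigenvalues, so $\tilde g$ is Lorentzian. If this holds for all $q$, Theorem~\ref{A} gives $\tilde\vp\onto\tilde\psi$, and hence $\vp\onto\psi$.
\end{proof}

\end{document}
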